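\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{thmIndex}{Theorem \ref{thm:index}}
\newtheorem*{thmComm}{Theorem \ref{thm:comm}}
\newtheorem*{thmUndec}{Theorem \ref{thm:undec}}
\newtheorem*{thmCoset}{Theorem \ref{thm:coset}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}

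\title{Embeddings and commensurability of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give algorithms that decide, for two virtually polycyclic groups, whether the first is isomorphic to a subgroup of finite index in the second, and whether they are commensurable. The embedding problem becomes undecidable as soon as the Hirsch lengths differ by one.
\end{abstract}

\maketitle

\section{Introduction}

A great deal can be computed inside a single virtually polycyclic group. Starting from a finite presentation one can test membership and conjugacy, present subgroups, and find the Fitting subgroup \cite{BCRS}. Comparing two such groups is harder. The isomorphism problem was solved for nilpotent groups by Grunewald and Segal \cite{GS1,GS2}, and for virtually polycyclic groups by Segal \cite{Segal90}. Segal has recently shown that isomorphism of their profinite completions is decidable as well \cite{Segal26}.

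This paper treats two other basic ways of comparing groups $G$ and $H$. The {\em embedding problem} asks whether $G$ is isomorphic to a subgroup of $H$. The {\em commensurability problem} asks whether $G$ and $H$ have isomorphic subgroups of finite index. Write $h(G)$ for the Hirsch length of $G$. An embedding requires $h(G)\le h(H)$, and its image has finite index exactly when $h(G)=h(H)$.

Neither problem reduces in an evident way to the isomorphism problem, even when $h(G)=h(H)$. The difficulty is that the index is not known in advance: the Euler characteristic vanishes, and a polycyclic group often contains copies of itself of arbitrarily large finite index. In general there are classes of groups with solvable isomorphism problem and unsolvable commensurability problem \cite{ALM}. Moreover, Roman'kov \cite{Romankov} and Remeslennikov \cite{Rem} showed that questions about homomorphisms of nilpotent groups can encode Diophantine equations. In particular the epimorphism problem for nilpotent groups is undecidable.

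The closest positive result known to us concerns commensurability of nilpotent groups. This amounts to isomorphism of rational Lie algebras, which is decidable by Sarkisyan's work on Galois cohomology \cite{Sarkisyan} and the Hasse principle for simply connected groups. For polycyclic groups the structure of the abstract commensurator is known \cite{Studenmund}, but we know of no earlier algorithm for commensurability. Nor do we know of one for embeddings of finite index, even between torsion-free nilpotent groups. We solve both problems.

\begin{thmIndex}
There is an algorithm which, given finite presentations of virtually polycyclic groups $G$ and $H$, decides whether $G$ is isomorphic to a subgroup of finite index in $H$. When it is, the algorithm produces an embedding.
\end{thmIndex}

\begin{thmComm}
There is an algorithm which, given finite presentations of two virtually polycyclic groups, decides whether they are commensurable.
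\end{thmComm}

It follows that one can decide whether one closed infra-solvmanifold covers another, and whether two of them have a common finite cover. The first theorem covers the only nonnegative value of $h(H)-h(G)$ for which the embedding problem is decidable.

\begin{thmUndec}
For every $k\ge 1$ there is a finitely generated torsion-free nilpotent group $G$ with the following property. No algorithm decides, given a finitely generated torsion-free metabelian nilpotent group $H$ of class at most $4$ with $h(H)=h(G)+k$, whether $G$ embeds in $H$.
\end{thmUndec}

The point here is the control on Hirsch lengths, and we do not claim undecidability as such to be new. In class two, embeddability depends only on the rational Lie algebras. This ties it to Hilbert's tenth problem over $\Q$, whose negative solution has recently been announced \cite{OpenAI,BB}. Our proof needs only the classical problem over $\Z$.

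The main ingredient in Theorem \ref{thm:index} is a decidable case of Hilbert's tenth problem.

\begin{thmCoset}
There is an algorithm which, given a closed $\Q$-subvariety $X$ of $\GL_n$ that is a coset of an algebraic subgroup over $\Qbar$, decides whether $X$ contains a matrix with integer entries, and finds one if it does.
\end{thmCoset}

The algorithms of Grunewald and Segal decide whether $X$ meets $\GL_n(\Z)$. In Theorem \ref{thm:coset} the determinant is unrestricted, and the solutions may fall into infinitely many orbits under the relevant arithmetic group. We separate the diagonal blocks of the group into two kinds. On blocks of the first kind the determinant of a solution is bounded, which leaves finitely many orbits. On blocks of the second kind a one-parameter subgroup clears denominators at all but finitely many primes. What remains is an approximation problem at those primes, and the Brauer--Manin obstruction settles it. Clearing denominators with a nonnegative grading is an idea from the work of Cornulier \cite{Cornulier} and Der\'e \cite{Dere} on co-Hopfian nilpotent groups.

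Sections \ref{sec:poly} and \ref{sec:alg} collect what we need about polycyclic groups and algebraic groups. Theorem \ref{thm:coset} is proved in Section \ref{sec:coset}. Theorems \ref{thm:index}, \ref{thm:comm} and \ref{thm:undec} are proved in Sections \ref{sec:index}, \ref{sec:comm} and \ref{sec:undec} respectively. Section \ref{sec:examples} contains examples.

Two questions remain. Our algorithms contain exhaustive searches, and we give no estimate of their running time. How large can the least index of an embedding be, in terms of the presentations? And do Theorems \ref{thm:index} and \ref{thm:comm} extend to finitely generated solvable subgroups of $\GL_n(\Q)$?

\section{Background on polycyclic groups}
\label{sec:poly}

The material in this section is standard; see \cite{SegalBook}. Groups are given by finite presentations and subgroups by finite generating sets. We use the algorithms of \cite{BCRS} without further comment. In particular we can present subgroups, test for torsion, and compute Hirsch lengths and the Fitting subgroup $\Fit(H)$.

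Let $F$ be a finitely generated torsion-free nilpotent group. We write $\bF$ for the unipotent $\Q$-group such that $\bF(\Q)$ is the rational closure (Mal'cev completion) of $F$, and $\ff$ for its rational Lie algebra. A Mal'cev basis gives polynomial coordinates $t_1,\ldots,t_n$ on $\bF$ in which $F$ is the set of integer points. All of this is computable from $F$. If $K$ is a field of characteristic zero, every homomorphism from $F$ to the $K$-points of a unipotent group extends uniquely to a $K$-morphism of algebraic groups defined on $\bF$. For $k\ge1$ the group
$$F^{1/k}=\langle x\in\bF(\Q) \mid x^k\in F\rangle$$
contains $F$ with finite index.

Suppose that $F$ is normal in a group $H$. Then $H$ acts on $\bF$, and it acts on $\ff$ by a representation $\Ad$. We put
$$H_K=(\bF(K)\rtimes H)/\{(x^{-1},x)\mid x\in F\}.$$
This group contains $H$ and $\bF(K)$, and $H_K/\bF(K)=H/F$.

Following \cite{Segal26}, call a polycyclic group $H$ {\em nice} if $\Fit(H)$ is torsion-free and $H/\Fit(H)$ is free abelian. Every virtually polycyclic group has a nice normal subgroup of finite index. We can find one by listing the normal subgroups of finite index.

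\begin{lemma}
\label{weights}
Let $H$ be nice, let $F=\Fit(H)$ and let $n=h(F)$.
\begin{enumerate}
\item One can compute a number field $E$ over which $\Ad H$ is triangular. The diagonal entries define an injective homomorphism
$$w_H:H/F\to(\cO_E^\times)^n.$$
\item If $H_1$ has finite index in $H$, then $\Fit(H_1)=H_1\cap F$ and $H_1$ is nice.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H$ acts on the lower central factors of $\ff$ through the abelian group $H/F$. So it can be triangularized over a field containing the eigenvalues of its generators. The eigenvalues are units because $H$ preserves the lattice spanned by $\log F$. If $\Ad y$ is unipotent, then $\langle y,F\rangle$ is nilpotent. It is also normal in $H$, so $y\in F$. This proves (1).

An element of $\Fit(H_1)$ acts unipotently on the Lie algebra of $H_1\cap F$, which is $\ff$. It therefore lies in $F$, and (2) follows.
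\end{proof}

We call the components of $w_H$ the {\em weights} of $H$. One can compute a presentation of the abelian group $\cO_E^\times$ and write a given unit in its generators \cite{Cohen}. Questions about the image of $w_H$ are therefore questions of linear algebra over $\Z$.

\section{Background on algebraic groups}
\label{sec:alg}

Varieties are given by equations. Elimination theory allows us to compute images, closures, vanishing ideals and irreducible components. For a $\Q$-subgroup $P$ of $\GL_n$ we write $P(\Z)=P(\Q)\cap\GL_n(\Z)$.

\begin{defn}
A {\em coset} is a closed $\Q$-subvariety $X$ of $\GL_n$, possibly empty, such that $xy^{-1}z\in X(\Qbar)$ for all $x,y,z\in X(\Qbar)$.
\end{defn}

If $X$ is a nonempty coset, then $A=X^{-1}X$ is a $\Q$-subgroup and $X=xA$ for every $x\in X(\Qbar)$. Thus $X$ is a torsor under $A$. Its irreducible components over $\Qbar$ are disjoint translates of the identity component of $A$, and a component that contains a rational point is defined over $\Q$. When looking for rational points we may therefore assume that $A$ is connected.

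We rely on two substantial theorems. The first consists of Algorithms A and B of \cite{GS1}.

\begin{theorem}[Grunewald--Segal]
\label{GS}
Given a $\Q$-subgroup $P$ of $\GL_n$, one can compute a finite generating set of $P(\Z)$. Given also a representation of $P$ defined over $\Q$ and two rational vectors, one can decide whether the vectors lie in the same orbit of $P(\Z)$.
\end{theorem}

\begin{cor}
\label{unimodular}
Given $P$ and $b\in\GL_n(\Q)$, one can decide whether $bP(\Q)$ meets $\GL_n(\Z)$, and find a common element if it does.
\end{cor}
\begin{proof}
Let $\GL_n$ act by right translation on the polynomials of degree at most $d$ in the matrix entries. For $d$ at least the degree of the equations of $P$, the stabilizer of the subspace of polynomials vanishing on $P$ is $P$. In a suitable exterior power, $P$ is then the stabilizer of a rational line $\ell$, and $\GL_n(\Z)$ preserves the lattice coming from the polynomials with integer coefficients. Let $v$ and $v'$ be primitive lattice vectors on $\ell$ and $b\ell$. An element $\gamma\in\GL_n(\Z)$ lies in $bP(\Q)$ exactly when $\gamma v=\pm v'$. Theorem \ref{GS} decides whether there is such a $\gamma$, and a search then finds it.
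\end{proof}

The second theorem is due to Sansuc \cite{Sansuc}. For the statement with no restriction on factors of type $E_8$, see \cite{Borovoi}.

\begin{theorem}[Sansuc]
\label{Sansuc}
Let $X^c$ be a smooth projective compactification of a torsor under a connected linear algebraic $\Q$-group. Suppose that points $x_v\in X^c(\Q_v)$, one for each place $v$, satisfy $\sum_v\inv_v\cA(x_v)=0$ for all $\cA\in\Br(X^c)$. Then $(x_v)$ can be approximated arbitrarily well, at any finite set of primes, by a point of $X^c(\Q)$.
\end{theorem}

The variety $X^c$ is rational over $\Qbar$, so $\Br(X^c)$ is finite modulo the image of $\Br(\Q)$. By a theorem of Gabber each of its elements is represented by an Azumaya algebra. Both facts can be found in \cite{CTS}.

The case $S=\emptyset$ of the next proposition is essentially Sarkisyan's theorem \cite{Sarkisyan}. The method of searching simultaneously for a point and for an obstruction is well known (compare \cite{Poonen}). We give the details because we need local conditions.

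\begin{prop}
\label{approx}
Suppose we are given a coset $X$, a finite set $S$ of primes, and for each $p\in S$ an open subset $M_p$ of $X(\Q_p)$, defined by a first-order formula in the language of valued fields. Then we can decide whether some point of $X(\Q)$ lies in $M_p$ for all $p\in S$, and find such a point if there is one.
\end{prop}
\begin{proof}
We may assume that $X$ is a torsor under a connected group. For places $v\notin S$ put $M_v=X(\Q_v)$. The first-order theories of the fields $\Q_v$ are decidable, uniformly in $v$, by the theorems of Tarski, Ax--Kochen \cite{AK} and Ershov \cite{Ershov}. So if a point of the required kind exists, a search will find it. We describe a second search which stops exactly when there is no such point.

Find a smooth projective compactification $X^c$ of $X$. One exists by Hironaka's theorem, and smoothness and open immersions can be verified. After clearing denominators in its equations, we have a projective scheme $\mathcal X$ over $\Z$ with generic fibre $X^c$.

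List all tuples $(m,\cA_1,\ldots,\cA_r)$, $r\ge0$, in which $m>1$ is divisible by the primes in $S$ and the $\cA_j$ are Azumaya algebras on $\mathcal X\otimes\Z[1/m]$. This is possible because an Azumaya algebra is described by a finite affine cover, structure constants and gluing matrices, subject to finitely many identities in finitely presented rings. For each tuple let $S'$ consist of $\infty$ and the primes dividing $m$. For $v\in S'$ compute the finite set
$$I_v=\{(\inv_v\cA_1(x),\ldots,\inv_v\cA_r(x))\mid x\in M_v\}\subseteq(\Q/\Z)^r.$$
To do so, note that the central simple $\Q_v$-algebra of given degree and invariant has structure constants that are definable in $\Q_v$. (For a prime $v$, use the usual cyclic algebra built from the unramified extension and its Frobenius automorphism.) Hence the assertion that a given vector lies in $I_v$ is a first-order sentence. The search stops if $0\notin\sum_{v\in S'}I_v$.

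Suppose that $x\in X(\Q)$ lies in all the $M_p$. For $p\notin S'$ it extends to a $\Z_p$-point of $\mathcal X$, so $\inv_p\cA_j(x)=0$. The reciprocity law gives $0\in\sum_{v\in S'}I_v$, and the search never stops.

Suppose conversely that the search never stops. Taking $r=0$ and varying $m$, we see that every $M_v$ is nonempty. Take a tuple whose algebras generate $\Br(X^c)$ modulo $\Br(\Q)$. Choose $x_v\in M_v$ for $v\in S'$ with invariants summing to zero, and choose $x_v\in M_v$ arbitrarily for the other places. Theorem \ref{Sansuc} applies to $(x_v)$. Each $M_p$ is open in $X^c(\Q_p)$, so some point of $X^c(\Q)$ lies in $M_p$ for every $p$ dividing $m$. In particular this point lies in $X$.
\end{proof}

\section{Integer matrices in a coset}
\label{sec:coset}

Let $A$ be a connected $\Q$-subgroup of $\GL_n$, and let $L$ and $L'$ be lattices of rank $n$ in $\Q^n$. In this section we decide whether $aL\subseteq L'$ for some $a\in A(\Q)$. We start by choosing coordinates.

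\begin{lemma}
\label{blocks}
One can find a basis of $\Q^n$, a partition of it into consecutive blocks of sizes $n_1,\ldots,n_s$, and nonnegative integers $y_j$ and $m_j$ for $1\le j\le s$, with the following properties. Here $a_j$ denotes the $j$th diagonal block of $a$.
\begin{enumerate}
\item Each $a\in A$ is block upper triangular, and $\delta(a)=\diag(a_1,\ldots,a_s)$ lies in $A$.
\item $\lambda(t)=\diag(t^{y_1}I_{n_1},\ldots,t^{y_s}I_{n_s})$ lies in $A$ for all $t\neq0$.
\item $\prod_j\det(a_j)^{m_j}=1$ for all $a\in A$.
\item For each $j$, exactly one of $y_j$ and $m_j$ is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions can be tested by elimination. So it is enough to show that such data exist, for then a search will find them.

Take a Levi decomposition $A=U\rtimes R$ over $\Q$ and a composition series of the $A$-module $\Q^n$. The unipotent radical $U$ acts trivially on the factors. Since $R$ is reductive, the series is split by a decomposition $\Q^n=V_1\oplus\cdots\oplus V_s$ into $\Q$-irreducible $R$-modules. In an adapted basis we have $\delta(ur)=r$, which gives (1).

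Let $Z$ be the maximal $\Q$-split torus in the centre of $R$. It acts by scalars on each $V_j$, so a cocharacter of $Z$ has the form in (2) for some $y\in\Z^s$. Let $Y\subseteq\Q^s$ be the span of these vectors. Tucker's form of Farkas's lemma \cite{Tucker} says that for any subspace $Y$ of $\Q^s$ there are nonnegative vectors $y\in Y$ and $z\in Y^\perp$ such that $y+z$ is strictly positive. Their supports are complementary because $y\cdot z=0$. Scale them so that $y$ comes from a cocharacter and every $m_j=z_j/n_j$ is an integer. Then (2) and (4) hold.

The character $\prod_j\det(r_j)^{m_j}$ of $R$ is defined over $\Q$, and it is trivial on $Z$ because $z\in Y^\perp$. The connected group $R$ is generated by $Z$, an anisotropic torus and a semisimple group, so the character is trivial. This gives (3).
\end{proof}

From now on we work in such a basis. The map $\delta$ is an idempotent endomorphism of $A$. So $A=U\rtimes R$, where $R=\delta(A)$ and $U=\ker\delta$ is unipotent. Let $J=\{j\mid m_j>0\}$, and define
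$$\pi:R\to\GL_l,\qquad \pi(r)=\diag(r_j)_{j\in J},\qquad P=\pi(R),$$
where $l=\sum_{j\in J}n_j$. If $J$ is empty, $P$ is the trivial group.

Choose $e\ge2$ such that $L$ and $L'$ both lie between $e\Z^n$ and $e^{-1}\Z^n$. Put $c=e^2$, and let $S$ be the set of primes dividing $e$. If $aL\subseteq L'$, then $ca$ is an integer matrix. The group
$$\Delta=\{r\in R(\Z)\mid r\equiv 1 \bmod c\}$$
stabilizes $L$. We can compute generators of $\Delta$ by Theorem \ref{GS} and Schreier's method.

\begin{lemma}
\label{finiteT}
Let $\Omega$ be the set of $g\in P(\Q)$ for which $cg$ is an integer matrix. One can compute a finite subset $T$ of $\Omega$ such that $\Omega=T\pi(\Delta)$.
\end{lemma}
\begin{proof}
Let $g\in\Omega$. For $j\in J$ the number $\det(cg_j)$ is a nonzero integer and $m_j\ge1$. By Lemma \ref{blocks}(3),
$$|\det(cg)|\le\prod_{j\in J}|\det(cg_j)|^{m_j}=c^{\sum m_jn_j}.$$
The nonsingular integer matrices obeying this bound form finitely many sets $b\GL_l(\Z)$, which can be listed using Hermite normal forms. For each $b$, the elements $g\in P(\Q)$ with $cb^{-1}g\in\GL_l(\Z)$ form either the empty set or one left coset of $P(\Z)$. Corollary \ref{unimodular} tells us which, and supplies a representative. This expresses $\Omega$ as a finite union of left cosets of $P(\Z)$.

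A surjective morphism of $\Q$-groups maps arithmetic subgroups to arithmetic subgroups \cite[Theorem 4.1]{PR}. So $\pi(\Delta)$ has finite index in $P(\Z)$, and we have generators for both groups. Search for a finite set $T_0\subseteq P(\Z)$ containing $1$, together with words showing that $\gamma^{\pm1}t\in T_0\pi(\Delta)$ for each $t\in T_0$ and each generator $\gamma$ of $P(\Z)$. The search succeeds because the index is finite. Any such set satisfies $P(\Z)=T_0\pi(\Delta)$, and the lemma follows.
\end{proof}

Write $L_p=L\otimes\Z_p$ and $L'_p=L'\otimes\Z_p$. For $p\in S$ let
$$M_p=\{r\in R(\Q_p)\mid urL_p\subseteq L'_p\text{ for some }u\in U(\Q_p)\}.$$
This set is first-order definable. It is open, since for each fixed $u$ the condition on $r$ is open.

\begin{prop}
\label{criterion}
There is an element $a\in A(\Q)$ with $aL\subseteq L'$ if and only if there is an element $r\in R(\Q)$ such that $\pi(r)\in T$ and $r\in M_p$ for all $p\in S$.
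\end{prop}
\begin{proof}
Suppose that $aL\subseteq L'$, and write $a=ur$ with $r=\delta(a)$. Since $ca$ is an integer matrix, $\pi(r)\in\Omega$. After multiplying $a$ on the right by an element of $\Delta$ we have $\pi(r)\in T$, and still $aL\subseteq L'$. The element $u$ shows that $r\in M_p$ for every $p\in S$.

Conversely, let $r$ be as in the statement. Choose a positive integer $d$ prime to $e$ such that $dr$ is $p$-integral for all $p\notin S$. By the Chinese remainder theorem there are positive multiples $q$ of $d$ which are arbitrarily close to $1$ in $\Q_p$ for all $p\in S$. As the sets $M_p$ are open, we can choose $q$ so that $r'=\lambda(q)r$ lies in $M_p$ for all $p\in S$.

Let $p\notin S$. For $j\in J$ we have $y_j=0$, and $r'_j=r_j$ is $p$-integral because $\pi(r)\in\Omega$. For $j\notin J$ we have $y_j\ge1$, and $r'_j=q^{y_j}r_j$ is $p$-integral because $d$ divides $q$. Thus $r'$ is $p$-integral.

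For $p\in S$, the set of $u\in U(\Q_p)$ with $ur'L_p\subseteq L'_p$ is open and nonempty. By strong approximation for unipotent groups \cite{PR}, some $u\in U(\Q)$ lies in all these sets and is $p$-integral for all $p\notin S$. Put $a=ur'$. Since $L_p=L'_p=\Z_p^n$ for $p\notin S$, we have $aL_p\subseteq L'_p$ for every prime $p$. Hence $aL\subseteq L'$.
\end{proof}

\begin{theorem}
\label{thm:coset}
There is an algorithm which, given a closed $\Q$-subvariety $X$ of $\GL_n$ that is a coset of an algebraic subgroup over $\Qbar$, decides whether $X$ contains a matrix with integer entries, and finds one if it does.
\end{theorem}
\begin{proof}
Treating components one at a time, we may assume that $A=X^{-1}X$ is connected. Use Proposition \ref{approx} to look for a point $x\in X(\Q)$. If there is none, the answer is no. Otherwise $X(\Q)=xA(\Q)$, and $xa$ is an integer matrix exactly when $aL\subseteq L'$, where $L=\Z^n$ and $L'=x^{-1}\Z^n$.

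Change basis as in Lemma \ref{blocks} and compute $T$. For each $g\in T$ the fibre $\pi^{-1}(g)$ is a coset. Proposition \ref{approx} decides whether it has a rational point lying in $M_p$ for all $p\in S$. By Proposition \ref{criterion} this answers the question. If the answer is yes, a search finds an integer matrix in $X$.
\end{proof}

\section{Subgroups of finite index}
\label{sec:index}

We divide an embedding into two parts: a map between virtually abelian quotients, for which there will be finitely many candidates, and a lift of that map. The same division is used for profinite isomorphisms in \cite{GPS,Segal26}. We deal with the lifts first.

Let $G$ and $H$ be virtually polycyclic. Let $N\trianglelefteq G$ and $F\trianglelefteq H$ be torsion-free nilpotent subgroups with $h(N)=h(F)$, and let $\psi:G/N\to H/F$ be an injective homomorphism.

\begin{defn}
A {\em lift} of $\psi$ over a field $K$ of characteristic zero is a homomorphism $\varphi:G\to H_K$ which induces $\psi$, and whose restriction to $N$ extends to an isomorphism $\bN\to\bF$ over $K$. A lift over $\Q$ is {\em integral} if $\varphi(G)\le H$.
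\end{defn}

Every nontrivial $\Q$-subgroup of $\bN$ meets $N$ nontrivially, and $\dim\bN=\dim\bF$. So a homomorphism $G\to H_\Q$ inducing $\psi$ is a lift exactly when it is injective. In particular, the integral lifts are the embeddings $G\to H$ that induce $\psi$.

\begin{prop}
\label{lifts}
One can decide whether $\psi$ has a lift over $\Q$, and whether it has an integral lift. In each case one can find a lift if it exists.
\end{prop}
\begin{proof}
Let $g_1,\ldots,g_k$ be the generators of $G$, with $k\ge1$, and choose $h_i\in H$ representing $\psi(g_iN)$. A homomorphism inducing $\psi$ has the form $\varphi(g_i)=h_ix_i$ with $x_i\in\bF(K)$. Each relator of $G$ imposes polynomial equations on the $x_i$. Writing a Mal'cev basis of $N$ in terms of the $g_i$, we see that the matrix of the induced map of Lie algebras is polynomial in the $x_i$. We require its determinant to be nonzero. So the lifts are the points of a computable quasi-affine $\Q$-variety $Y$.

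A lift extends to an isomorphism, also written $\varphi$, from $G_K$ to the preimage of $\psi(G/N)$ in $H_K$. Define isomorphisms of varieties $\varphi_i:\bN\to\bF$ by
$$\varphi(g_iy)=h_i\varphi_i(y),\qquad\text{that is,}\qquad \varphi_i(y)=x_i\varphi(y).$$

We now turn the $\varphi_i$ into matrices. Take exponential coordinates on $\bF$ with respect to a basis adapted to the lower central series of $\ff$, and give weight $j$ to the coordinates belonging to the $j$th factor. Let $P_D(\bF)$ be the space of polynomials of weighted degree at most $D$. This space does not depend on the basis, so it is respected by isomorphisms of unipotent groups. It is also invariant under left translations. Indeed, in the Baker--Campbell--Hausdorff formula for $\log(xy)$, a monomial of weight $j$ in the coordinates of $y$ multiplies a vector in the $j$th term of the lower central series.

Choose $D$ so large that the Mal'cev coordinates $t_1,\ldots,t_n$ of $F$ lie in $P_D(\bF)$. Let $\Lambda_F$ consist of the rational polynomials in $P_D(\bF)$ that take integer values on $F$. This is a lattice of full rank. It is computable, since the products of the binomial coefficients $\binom{t_j}{a_j}$ form a basis for the integer-valued polynomials. Define $\Lambda_N\subseteq P_D(\bN)$ in the same way. If the two lattices have different ranks, there are no lifts. Otherwise fix bases for them, and let $\rho(\varphi)$ be the block diagonal matrix whose blocks are the isomorphisms
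$$\varphi_i^*:P_D(\bF)\to P_D(\bN),\qquad f\mapsto f\circ\varphi_i\qquad(1\le i\le k).$$
Then $\rho$ is a computable $\Q$-morphism from $Y$ to a general linear group. Let $X=\rho(Y(\Qbar))$.

If $\varphi,\varphi',\varphi''$ are lifts over $\Qbar$, then so is $\varphi''\varphi'^{-1}\varphi$, and its $i$th map is $\varphi_i''\varphi_i'^{-1}\varphi_i$. So $X$ contains $\rho(\varphi)\rho(\varphi')^{-1}\rho(\varphi'')$. Hence for $x\in X$ the constructible set $x^{-1}X$ is a subgroup, and is therefore closed. Thus $X$ is a coset, and we can compute its equations.

Finally, $t_j(x_i)=(\varphi_i^*t_j)(1)$. So $\varphi$ can be recovered from $\rho(\varphi)$, and it is defined over $\Q$ exactly when $\rho(\varphi)$ is rational. If $\rho(\varphi)$ is an integer matrix, then $\varphi_i^*t_j\in\Lambda_N$. In that case all the $t_j(x_i)$ are integers, so $x_i\in F$ and $\varphi$ is integral. Conversely, if $\varphi$ is integral, then $\varphi_i(N)\subseteq F$ and so $\varphi_i^*\Lambda_F\subseteq\Lambda_N$. The two questions are now answered by Proposition \ref{approx} and Theorem \ref{thm:coset}.
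\end{proof}

Now suppose that $h(G)=h(H)$. Fix a nice normal subgroup $H_0$ of finite index in $H$, and let $F=\Fit(H_0)$ and $B=H_0/F$.

\begin{prop}
\label{candidates}
One can compute a finite list of pairs $(N,\psi)$ of the above kind such that every embedding $G\to H$ is conjugate in $H$ to an integral lift of some $\psi$ on the list.
\end{prop}
\begin{proof}
There are finitely many homomorphisms $\epsilon:G\to H/H_0$. We fix one, put $G_0=\ker\epsilon$, and consider the embeddings $\varphi$ that induce $\epsilon$. For such an embedding, $\varphi(G_0)$ has finite index in $H_0$. By Lemma \ref{weights}(2), $G_0$ is nice and $N=\Fit(G_0)$ equals $\varphi^{-1}(F)$. So we discard $\epsilon$ unless $G_0$ is nice and $h(N)=h(F)$. The embedding $\varphi$ induces an injection $\psi:G/N\to H/F$, whose restriction is a map $\psi_0:G_0/N\to B$.

The isomorphism of Lie algebras induced by $\varphi$ carries $\Ad g$ to $\Ad\varphi(g)$. So for $g\in G_0/N$, the vector $w_{H_0}(\psi_0(g))$ is a permutation of $w_{G_0}(g)$. Since $w_{H_0}$ is injective, this leaves a finite computable set of possible images for each generator of $G_0/N$. We obtain a finite list of injective homomorphisms that contains $\psi_0$.

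Fix $\psi_0$ on this list. Choose $\tau_i\in H/F$ representing $\epsilon(g_i)$, and write $\psi(g_iN)=b_i\tau_i$ with unknowns $b_i\in B$. The requirement that $\psi$ be a homomorphism on $G/N$ extending $\psi_0$ is a system of linear equations over $\Z$. If it has a solution $\psi_1$, then its solutions are the maps $g\mapsto z(g)\psi_1(g)$ with $z\in Z^1(G/G_0,B)$. Here $G/G_0$ acts on $B$ through $\epsilon$. All these maps are injective, because their kernels lie in $G_0/N$.

Conjugating $\varphi$ by elements of $H_0$ leaves $\epsilon$ and $\psi_0$ unchanged, and changes $z$ by an arbitrary coboundary. The group $H^1(G/G_0,B)$ is finite and computable. We put one map $\psi$ on the list for each of its elements.
\end{proof}

The algorithm is now easily described. Check that $h(G)=h(H)$, compute the list of Proposition \ref{candidates}, and use Proposition \ref{lifts} to test each of its members for an integral lift. This proves our first main result.

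\begin{theorem}
\label{thm:index}
There is an algorithm which, given finite presentations of virtually polycyclic groups $G$ and $H$, decides whether $G$ is isomorphic to a subgroup of finite index in $H$. When it is, the algorithm produces an embedding.
\end{theorem}

\section{Commensurability}
\label{sec:comm}

To decide commensurability we must allow for an unknown subgroup of finite index in $G$. We show that one computable subgroup is enough, provided that we look for lifts over $\Q$.

Replace $G$ and $H$ by nice subgroups of finite index, with Fitting subgroups $N$ and $F$. By Lemma \ref{weights}(2), they can be commensurable only if $h(G)=h(H)$ and $h(N)=h(F)$. We assume these equalities and put $n=h(F)$. Choose a number field $E$ as in Lemma \ref{weights} that serves for both groups, and a torsion-free subgroup $E_0$ of finite index in $\cO_E^\times$. Passing to subgroups of finite index once more, without changing $N$ and $F$, we may assume that all weights of $G$ and of $H$ take values in $E_0$.

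Let $e$ be the order of the torsion subgroup of $E_0^n/w_H(H/F)$, and let $G^*$ be the preimage in $G$ of the subgroup of $e$th powers in $G/N$. Call a permutation $\sigma$ of the $n$ coordinates {\em admissible} if $\sigma w_G(G^*/N)\subseteq w_H(H/F)$. Each admissible permutation defines an injection
$$\psi_\sigma=w_H^{-1}\sigma w_G:G^*/N\to H/F.$$

\begin{lemma}
\label{extend}
Let $G_1$ have finite index in $G^*$, and let $\varphi:G_1\to H$ be an embedding. Then $\varphi$ extends to a lift of $\psi_\sigma$ over $\Q$, for some admissible $\sigma$.
\end{lemma}
\begin{proof}
By Lemma \ref{weights}(2), $\varphi$ maps $G_1\cap N$ onto $\varphi(G_1)\cap F$. It therefore induces an isomorphism $\bN\to\bF$ compatible with the actions of $G_1$. Comparing composition factors of the Lie algebras, we find a permutation $\sigma$ with $w_H\varphi=\sigma w_G$ on $G_1$. Each $g\in G$ has a positive power in $G_1$, so $\sigma w_G(g)$ has finite order modulo the image of $w_H$. By the choice of $e$, the permutation $\sigma$ is admissible. On $G_1$ the map $\varphi$ induces $\psi_\sigma$.

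Let $\Gamma=(G^*)_\Q$, and let $\Gamma'$ be the preimage of $\psi_\sigma(G^*/N)$ in $H_\Q$. The subgroup $D=G_1\bN(\Q)$ is normal in $\Gamma$, of finite index $k$ say. The map $\varphi$ extends to an embedding of $D$ in $\Gamma'$, and we identify $D$ with its image. Then $\Gamma$ and $\Gamma'$ both contain $M=\bN(\Q)$ as a normal subgroup, with the same abelian quotient $Q=G^*/N$. We must extend the identity of $D$ to a homomorphism $\Gamma\to\Gamma'$ inducing the identity of $Q$.

Let $g\in\Gamma$. We claim that some $y\in\Gamma'$ has the same image in $Q$ and induces the same automorphism of $D$. Start with any $y_0\in\Gamma'$ having the right image, and consider the map
$$M\to M,\qquad x\mapsto y_0^{-k}(y_0x)^k.$$
If we multiply $x$ by an element $z$ of the $j$th lower central subgroup, the value changes, modulo the next one, by $(1+\theta+\cdots+\theta^{k-1})z$. Here $\theta$ is induced by conjugation by $y_0^{-1}$. This operator is invertible, because $E_0$ contains no root of unity other than $1$. By induction along the lower central series, the map is onto. Since $g^k\in D$, we can therefore choose $y\in y_0M$ with $y^k=g^k$.

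Let $\alpha$ and $\beta$ be the automorphisms of $D$ induced by $g$ and $y$, so that $\alpha^k=\beta^k$. Two matrices with eigenvalues in $E_0$ and with the same $k$th power are equal. This follows from the Jordan decomposition, since taking $k$th powers is injective both on $E_0$ and on unipotent matrices. Hence $\alpha$ and $\beta$ agree on $M$. They both act trivially on $D/M$. It follows that $\alpha(x)=z(x)\beta(x)$ for $x\in D$, where $z(x)$ lies in the centre of $M$ and depends only on $xM$. Iterating this equation gives
$$(1+\beta+\cdots+\beta^{k-1})z(x)=0$$
in the rational vector space $Z(M)$. As before the operator is invertible, so $\alpha=\beta$. This proves the claim.

Let $\Pi$ be the group of all pairs $(g,y)\in\Gamma\times\Gamma'$ with the same image in $Q$ and the same action on $D$. By the claim, $\Pi$ projects onto $\Gamma$. The kernel $C$ of this projection is isomorphic to the centralizer of $D$ in $M$, which is a rational vector space. The diagonal copy of $D$ is normal in $\Pi$, and we have an exact sequence
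$$1\to C\to\Pi/D\to\Gamma/D\to1.$$
It splits, because $\Gamma/D$ is finite and so $H^2(\Gamma/D,C)=0$. The preimage in $\Pi$ of a complement to $C$ is the graph of the required homomorphism.
\end{proof}

\begin{prop}
\label{commCriterion}
The groups $G$ and $H$ are commensurable if and only if $\psi_\sigma$ has a lift over $\Q$ for some admissible $\sigma$.
\end{prop}
\begin{proof}
Necessity follows from Lemma \ref{extend}. Conversely, let $\varphi:G^*\to H_\Q$ be a lift. Write the images of the generators as $h_ix_i$ with $h_i\in H$ and $x_i\in\bF(\Q)$, and choose $k$ such that every $x_i$ lies in $F^{1/k}$. The group $F^{1/k}$ is normalized by $H$, so $HF^{1/k}$ is a group. It contains $\varphi(G^*)$, and it contains $H$ with finite index. Hence $\varphi^{-1}(H)$ has finite index in $G$. This subgroup embeds in $H$, and its image has finite index because $h(G)=h(H)$.
\end{proof}

The maps $\psi_\sigma$ can be listed, and Proposition \ref{lifts} tests each of them for a lift over $\Q$. This proves our second main result.

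\begin{theorem}
\label{thm:comm}
There is an algorithm which, given finite presentations of two virtually polycyclic groups, decides whether they are commensurable.
\end{theorem}

Closed infra-solvmanifolds have virtually polycyclic fundamental groups, and their finite covers are again infra-solvmanifolds. Two of them with isomorphic fundamental groups are diffeomorphic \cite{Baues}. So the two theorems have the following consequence.

\begin{cor}
Given presentations of the fundamental groups of two closed infra-solvmanifolds, one can decide whether the first is diffeomorphic to a finite cover of the second, and whether the two have diffeomorphic finite covers.
\end{cor}

\section{Subgroups of infinite index}
\label{sec:undec}

The notation of this section is independent of the previous ones. Fix $k\ge1$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there are $n,d\ge2$ for which no algorithm decides whether a nonzero polynomial $f\in\Z[x_1,\ldots,x_n]$ of degree at most $d$ has an integer zero. We may increase $d$, and we take it so large that
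$$\tau=\binom{n+1}{2}(n+1)^{d-1}>n+k.$$
Let $\tilde f=x_0^df(x_1/x_0,\ldots,x_n/x_0)$.

Let $U=\Q^n$, with basis $u_1,\ldots,u_n$, and let $V=\Q^{n+k}$, with basis $e_0,\ldots,e_{n+k-1}$. Let $V_0$ be the span of $e_0,\ldots,e_n$. We regard $\tilde f$ as a form on $V_0^*$ by putting $x_i=x(e_i)$. A {\em $V$-module} will mean a finite-dimensional module over the symmetric algebra of $V$ on which $V$ acts nilpotently. A linear map $\alpha:U\to V$ turns a $V$-module $M$ into a $U$-module $\alpha^*M$.

We construct one module to detect the zeros of $\tilde f$ and another to force integrality. The first uses the Veronese embedding, in a way similar to \cite{Reineke}.

\begin{lemma}
\label{detect}
There is a $U$-module $W$, independent of $f$, and a $V$-module $W_f$, computable from $f$, with the following properties.
\begin{enumerate}
\item Both are annihilated by all quadratic monomials, they have the same dimension, and $\dim UW=n\tau-1$.
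\item Every nonzero $v\in V$ acts on $W_f$ with rank $\tau$.
\item Let $\alpha:U\to V$ be injective. If $\alpha(U)=\ker x$ for some nonzero $x\in V_0^*$ with $\tilde f(x)=0$, then $\alpha^*W_f\cong W$. Otherwise $\dim\alpha(U)W_f=n\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the space of symmetric tensors in $(V_0^*)^{\otimes d}$. There is a nonzero linear functional on $\Sigma$ taking $x^{\otimes d}$ to $\tilde f(x)$ for all $x$. Let $\Sigma_f$ be its kernel. Put
$$T=\textstyle\bigwedge^2V_0^*\otimes(V_0^*)^{\otimes(d-1)},$$
a space of dimension $\tau$. For $r\in\Sigma$ and $x\in V_0^*$, form $x\wedge r\in T$ using the first tensor factor of $r$. If $x\ne0$, then $x\wedge r=0$ exactly when $r\in x\otimes(V_0^*)^{\otimes(d-1)}$. By symmetry this means that $r\in\Q x^{\otimes d}$.

The linear map $x\mapsto x\wedge r$ is an element $\hat r$ of $V_0\otimes T$. Its {\em support}, the smallest subspace $V_1$ with $\hat r\in V_1\otimes T$, is the annihilator of its kernel. So for $r\ne0$ the support is $\ker x$ if $r\in\Q x^{\otimes d}$, and it is $V_0$ if $r$ is not of this form. In particular $r\mapsto\hat r$ is injective. Define
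$$W_f=T\oplus(V\otimes T)/\{\hat r\mid r\in\Sigma_f\}.$$
An element $v\in V$ sends $t\in T$ to the class of $v\otimes t$, and it annihilates the second summand. Nonzero relations have support of dimension at least $n\ge2$, which gives (2).

For injective $\alpha$, the relations meet $\alpha(U)\otimes T$ trivially unless $\alpha(U)=\ker x$ with $\tilde f(x)=0$. In that case the intersection is spanned by one tensor $\sum\alpha(u_i)\otimes t_i$, with $t_1,\ldots,t_n$ linearly independent. All independent $n$-tuples in $T$ are equivalent under $\GL(T)$. So we fix one such tuple and put
$$W=T\oplus\Big((U\otimes T)\Big/\Q\sum_i u_i\otimes t_i\Big)\oplus\Q^s,\qquad s=k\tau-\dim\Sigma+2,$$
with the analogous action on the first two summands and the zero action on $\Q^s$. Here $s>0$, because for $x\neq 0$ the map $r\mapsto x\wedge r$ from $\Sigma$ to $T$ has a one-dimensional kernel. Statements (1) and (3) now follow.
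\end{proof}

Let $q=u_1^2+\cdots+u_n^2$. Let $I$ be the ideal of $\Q[u_1,\ldots,u_n]$ generated by $q-u_1^3$ and all monomials of degree $4$, and let $C=\Q[u_1,\ldots,u_n]/I$.

\begin{lemma}
\label{rigid}
If $\beta\in\GL(U)$ and $\beta(I)\subseteq I$, then $\det\beta=\pm1$.
\end{lemma}
\begin{proof}
Modulo terms of degree at least $4$, every element of $I$ has the form $\mu(q-u_1^3)+\ell q$ with $\mu\in\Q$ and $\ell\in U$. Applying this to $\beta(q-u_1^3)$ gives $\beta(q)=\mu q$ and $\beta(u_1^3)\equiv\mu u_1^3$ modulo $qU$. So $\mu>0$, and $\mu^{-1/2}\beta$ lies in the compact orthogonal group of $q$. That group preserves a norm on the real cubic forms modulo multiples of $q$. The class of $u_1^3$ is nonzero because $n\ge2$. Taking norms gives $\mu^{3/2}=\mu$. Hence $\mu=1$ and $\beta$ is orthogonal.
\end{proof}

Let $\kappa:V\to U$ send $e_i$ to $u_i$ for $1\le i\le n$, and send the other basis vectors to $0$. Put
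$$M=W\oplus C,\qquad M_f=W_f\oplus\kappa^*C.$$
Let $\Z^n\subset U$ and $\Z^{n+k}\subset V$ act on these modules through the exponential map. Choose invariant lattices $\Lambda\subset M$ and $\Lambda_f\subset M_f$ of full rank. For example, $\Lambda_f$ can be obtained by applying to a basis the finitely many nonzero monomials in the operators $\exp(e_i)-1$. Define
$$G=\Lambda\rtimes\Z^n,\qquad H_f=\Lambda_f\rtimes\Z^{n+k}.$$
These groups are torsion-free, metabelian and nilpotent of class at most $4$. Their Lie algebras are $M\rtimes U$ and $M_f\rtimes V$, and $h(H_f)=h(G)+k$. The group $G$ does not depend on $f$, and a presentation of $H_f$ is computable from $f$.

\begin{prop}
\label{reduction}
The group $G$ embeds in $H_f$ if and only if $f$ has a zero in $\Z^n$.
\end{prop}
\begin{proof}
Suppose that $f(a_1,\ldots,a_n)=0$ with $a_i\in\Z$, and put $\alpha(u_i)=e_i-a_ie_0$. Then $\kappa\alpha$ is the identity, and $\alpha(U)$ is the kernel of $x=(1,a_1,\ldots,a_n)$. By Lemma \ref{detect} there is an isomorphism $M\to\alpha^*M_f$. A nonzero multiple of it maps $\Lambda$ into $\Lambda_f$. Together with $\alpha$, this multiple embeds $G$ in $H_f$.

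Conversely, an embedding induces an injective map of Lie algebras $\varphi:M\rtimes U\to M_f\rtimes V$. The subalgebra $\varphi(M)$ is abelian and has the same dimension as $M_f$. So $\varphi(M)\cap M_f$ has codimension at most $n+k$ in $M_f$. If $m+v\in\varphi(M)$, with $m\in M_f$ and $v\in V$, then $v$ annihilates this intersection. Since $\tau>n+k$, Lemma \ref{detect}(2) forces $v=0$. Thus $\varphi(M)=M_f$. We obtain an injection $\alpha:U\to V$ with $\alpha(\Z^n)\subseteq\Z^{n+k}$, and an isomorphism $M\cong\alpha^*M_f$.

Let $\beta=\kappa\alpha$. If $\beta(u)=0$, then $u^2$ annihilates $\alpha^*M_f$, and hence $C$. So $u^2\in I$, which makes $u^2$ a multiple of $q$ and gives $u=0$. Thus $\beta$ is invertible. The ideal $I$ annihilates $M$, and hence $\beta^*C$, so $\beta(I)\subseteq I$. By Lemma \ref{rigid}, $\beta\in\GL_n(\Z)$.

Since $\beta(U)C=UC$, the isomorphism $M\cong\alpha^*M_f$ gives
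$$\dim\alpha(U)W_f=\dim UW=n\tau-1.$$
By Lemma \ref{detect}(3), $\alpha(U)=\ker x\subseteq V_0$ for some nonzero $x$ with $\tilde f(x)=0$. The integer vector $\alpha\beta^{-1}(u_i)$ lies in $V_0$ and is mapped to $u_i$ by $\kappa$. It therefore equals $e_i-a_ie_0$ for some $a_i\in\Z$. Hence $x$ is proportional to $(1,a_1,\ldots,a_n)$, and $f(a_1,\ldots,a_n)=0$.
\end{proof}

By the choice of $n$ and $d$, we have proved the following.

\begin{theorem}
\label{thm:undec}
For every $k\ge 1$ there is a finitely generated torsion-free nilpotent group $G$ with the following property. No algorithm decides, given a finitely generated torsion-free metabelian nilpotent group $H$ of class at most $4$ with $h(H)=h(G)+k$, whether $G$ embeds in $H$.
\end{theorem}

\section{Examples}
\label{sec:examples}

We give two pairs of commensurable groups in which neither member embeds in the other. The algorithm of Section \ref{sec:index} rejects them at different stages.

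For the first pair, let $a\in\mathrm{SL}_2(\Z)$ have eigenvalues $\mu^{\pm1}$ with $\mu>1$. Put $G=\Z^2\rtimes_{a^2}\Z$ and $H=\Z^2\rtimes_{a^3}\Z$. Both contain $\Z^2\rtimes_{a^6}\Z$ with finite index. No element of $H$ has weights $\mu^{\pm2}$, and no element of $G$ has weights $\mu^{\pm3}$. So the list of Proposition \ref{candidates} is empty in both directions.

For the second pair the obstruction is arithmetic. Let $\cO=\Z[\sqrt{79}]$, and let $\varepsilon=80+9\sqrt{79}$, a unit of norm $1$. A nonzero ideal $\fa$ of $\cO$ carries the unimodular alternating form
$$\omega_\fa(u,u')=\frac{u\bar u'-\bar uu'}{2\sqrt{79}\,[\cO:\fa]}.$$
Let $F_\fa$ be the set $\fa\times\Z\times\cO$ with the multiplication
$$(u,m,v)(u',m',v')=(u+u',\,m+m'+\omega_\fa(u,u'),\,v+v'),$$
and put $z=(0,1,0)$. The integral Heisenberg group $\langle s,t\rangle$ acts on $F_\fa$, with $s$ multiplying $u$ by $\varepsilon$ and $t$ multiplying $v$ by $\varepsilon^2$. Let $G_\fa$ be the quotient of the semidirect product in which $[s,t]=z$. This group is nice, with Fitting subgroup $F_\fa$. The weights of $s^it^j$ are $\varepsilon^{\pm i}$, $1$ and $\varepsilon^{\pm2j}$.

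Consider embeddings $G_\fa\to G_\cO$. The weights leave four candidates for $\psi$, given by $s\mapsto s^{\pm1}$ and $t\mapsto t^{\pm1}$. Let $\varphi$ be a lift of one of them over $\Q$. It preserves the central line spanned by $z$, which is the derived algebra of the Lie algebra of the Fitting subgroup. Modulo this line we have a $\Z^2$-module with no trivial weight, and its first cohomology vanishes. After a conjugation, therefore, $\varphi(s)$ and $\varphi(t)$ differ from $s^{\pm1}$ and $t^{\pm1}$ by central elements. Hence $\varphi(z)=z^{\pm1}$.

On the first coordinate, $\varphi$ induces $u\mapsto\gamma u$ or $u\mapsto\gamma\bar u$ for some $\gamma\in\Q(\sqrt{79})$. Comparing commutators, we see that this map carries $\omega_\fa$ to $\pm\omega_\cO$. Both forms are unimodular. So if $\varphi$ is integral, the map takes $\fa$ onto $\cO$, and $\fa$ is principal. The same argument applies to embeddings $G_\cO\to G_\fa$.

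The class group of $\cO$ has order $3$ and is generated by $\mathfrak p=(3,1+\sqrt{79})$. Take $\fa=\mathfrak p^2$, a nonprincipal ideal of index $9$. Then neither of $G_\fa$ and $G_\cO$ embeds in the other. However,
$$(u,m,v)\mapsto(u/3,m,v),\qquad s\mapsto s,\qquad t\mapsto t$$
is a lift over $\Q$, so the two groups are commensurable.

This example shows both kinds of block from Section \ref{sec:coset}. A denominator in the coordinate $v$ could be removed by a scaling $v\mapsto qv$. The relation $[s,t]=z$ prevents any such expansion of $u$, and so the denominator $3$ cannot be removed.

\begin{thebibliography}{99}

\bibitem{ALM}
G.~Arzhantseva, J.-F.~Lafont and A.~Minasyan, Isomorphism versus commensurability for a class of finitely presented groups, {\em J. Group Theory} 17 (2014), 361--378.

\bibitem{AK}
J.~Ax and S.~Kochen, Diophantine problems over local fields III. Decidable fields, {\em Ann. of Math.} 83 (1966), 437--456.

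\bibitem{Baues}
O.~Baues, Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups, {\em Topology} 43 (2004), 903--924.

\bibitem{BCRS}
G.~Baumslag, F.~B. Cannonito, D.~J.~S. Robinson and D.~Segal, The algorithmic theory of polycyclic-by-finite groups, {\em J. Algebra} 142 (1991), 118--149.

\bibitem{BB}
M.~Bhargava and A.~Burungale, A Diophantine definition of $\Z$ in $\Q$, preprint, 2026, arXiv:2611.16130.

\bibitem{Borovoi}
M.~Borovoi, The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer, {\em J. Reine Angew. Math.} 473 (1996), 181--194.

\bibitem{Cohen}
H.~Cohen, {\em A Course in Computational Algebraic Number Theory}, Springer, 1993.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, {\em The Brauer--Grothendieck Group}, Springer, 2021.

\bibitem{Cornulier}
Y.~Cornulier, Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups, {\em Bull. Soc. Math. France} 144 (2016), 693--744.

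\bibitem{Dere}
J.~Der\'e, Gradings on Lie algebras with applications to infra-nilmanifolds, {\em Groups Geom. Dyn.} 11 (2017), 105--120.

\bibitem{Ershov}
Yu.~L. Ershov, On elementary theories of local fields, {\em Algebra i Logika} 4 (1965), no.~2, 5--30.

\bibitem{GPS}
F.~J. Grunewald, P.~F. Pickel and D.~Segal, Polycyclic groups with isomorphic finite quotients, {\em Ann. of Math.} 111 (1980), 155--195.

\bibitem{GS1}
F.~Grunewald and D.~Segal, Some general algorithms. I: Arithmetic groups, {\em Ann. of Math.} 112 (1980), 531--583.

\bibitem{GS2}
F.~Grunewald and D.~Segal, Some general algorithms. II: Nilpotent groups, {\em Ann. of Math.} 112 (1980), 585--617.

\bibitem{Mat}
Yu.~V. Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{OpenAI}
OpenAI, Hilbert's tenth problem over the rational numbers, preprint, 2026, github.com/openai/math.

\bibitem{PR}
V.~Platonov and A.~Rapinchuk, {\em Algebraic Groups and Number Theory}, Academic Press, 1994.

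\bibitem{Poonen}
B.~Poonen, Heuristics for the Brauer--Manin obstruction for curves, {\em Experiment. Math.} 15 (2006), 415--420.

\bibitem{Reineke}
M.~Reineke, Every projective variety is a quiver Grassmannian, {\em Algebr. Represent. Theory} 16 (2013), 1313--1314.

\bibitem{Rem}
V.~N. Remeslennikov, An algorithmic problem for nilpotent groups and rings, {\em Siberian Math. J.} 20 (1979), 761--764.

\bibitem{Romankov}
V.~A. Roman'kov, Unsolvability of the endomorphic reducibility problem in free nilpotent groups and in free rings, {\em Algebra and Logic} 16 (1977), 310--320.

\bibitem{Sansuc}
J.-J. Sansuc, Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres, {\em J. Reine Angew. Math.} 327 (1981), 12--80.

\bibitem{Sarkisyan}
R.~A. Sarkisyan, Galois cohomology and some questions of the theory of algorithms, {\em Math. USSR-Sb.} 39 (1981), 519--545.

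\bibitem{SegalBook}
D.~Segal, {\em Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{Segal90}
D.~Segal, Decidable properties of polycyclic groups, {\em Proc. London Math. Soc.} 61 (1990), 497--528.

\bibitem{Segal26}
D.~Segal, Polycyclic groups and profinite isomorphism, preprint, 2026, arXiv:2605.28310.

\bibitem{Studenmund}
D.~Studenmund, Abstract commensurators of lattices in Lie groups, {\em Comment. Math. Helv.} 90 (2015), 287--323.

\bibitem{Tucker}
A.~W. Tucker, Dual systems of homogeneous linear relations, in {\em Linear Inequalities and Related Systems}, Princeton University Press, 1956, 3--18.

\end{thebibliography}

\end{document}
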